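\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\xlp}{\bar{x}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{\bf Maximal concave underestimators for factorable MINLP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Concave underestimators that are tight at a given point yield intersection cuts
for factorable constraints. We determine how good these underestimators can be.
Every continuously differentiable function has one that is maximal on the whole
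space and, simultaneously, on every ball around the point. The same approach
characterizes the maximal $S$-free sets of nonsingular polynomial inequalities
of any degree. Finally, we give a closed-form composition rule that is within
$O(r^3)$ of maximal on the ball of radius $r$, whereas Serrano's rule can be off
by order $r^2$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time rule
achieves an exponent above $3$, even for cubic forms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the strength of intersection cuts for mixed integer
nonlinear programs (MINLP). Let $\xlp$ be a vertex of a polyhedral relaxation
that violates a constraint
\[
    S=\{x\in X: f(x)\le 0\},
\]
where $X$ is $\RR^n$ or a box. We think of $f$ as \emph{factorable}, that is,
built from affine functions and a library $\mathcal{L}$ of univariate functions
by sums, products and compositions. A closed convex set is \emph{$S$-free} if
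its interior misses $S$. Any such set with $\xlp$ in its interior gives an
intersection cut~\cite{Tuy,Balas}, and a larger set gives a cut that is at least
as strong.

A \emph{concave underestimator of $f$ at $\xlp$} is a real-valued concave
function $h\le f$ with $h(\xlp)=f(\xlp)$. Convex overestimators are defined
symmetrically. The set $\{x:h(x)\ge0\}$ is then $S$-free. Serrano builds such
estimators by recursion on the expression of $f$, using the following rule.

\begin{theorem}[Serrano~\cite{Serrano}]
\label{thm:serrano}
Let $g_{ave}$ and $g^{vex}$ be a concave underestimator and a convex
overestimator of $g:\RR^n\to\RR$ at $\xlp$, and let $f_{ave}$ be a concave
underestimator of $f:\RR\to\RR$ at $g(\xlp)$. Then
$\min\{f_{ave}\circ g_{ave},\,f_{ave}\circ g^{vex}\}$ is a concave
underestimator of $f\circ g$ at $\xlp$.
\end{theorem}

The theorem guarantees validity but not quality. For $e^{x-x^2}$ at $0$, with
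the best possible ingredients $g_{ave}=x-x^2$, $g^{vex}=x$ and $f_{ave}=1+z$, it
returns $1+x-x^2$. Yet the function itself is concave near $0$ and equals
$1+x-x^2/2+O(|x|^3)$. We measure such a loss by the \emph{gap}: the largest
amount by which the estimator can be raised on a given set while staying concave
and below the function. An estimator with gap zero is \emph{maximal}. In the
example, the gap on the ball $B_r$ of radius $r$ around $\xlp$ is
$r^2/2+O(r^3)$.

\paragraph{First contribution}
In Section~\ref{sec:under} we show that the gap can be made zero at all scales
at once. Every $C^1$ function has a concave underestimator at $\xlp$ that is
maximal on $\RR^n$ and on every $B_r$ (Theorem~\ref{thm:main}). Alternatively,
the estimator can be chosen to dominate Serrano's on a given box and to be
maximal both there and on $\RR^n$. No growth condition and no estimators for
$\mathcal{L}$ are needed. The proof rests on a description of all maximal
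underestimators on a compact domain as envelopes of tangent planes
(Theorem~\ref{thm:tangent}).

\paragraph{Second contribution}
In Section~\ref{sec:free} we characterize maximal $S$-free sets as intersections
of tangent halfspaces at their contact points with $S$. This covers regular
$C^1$ constraints on a box, and nonsingular polynomial constraints of any degree
on $\RR^n$.

\paragraph{Third contribution}
In Section~\ref{sec:order} we find the best order of the gap that is attainable
efficiently. We replace Theorem~\ref{thm:serrano} by a closed-form rule, still
valid on all of $\RR^n$, whose gap on $B_r$ is $O(r^3)$
(Theorem~\ref{thm:composition}). We then prove that any exponent above $3$ is
NP-hard to attain (Theorem~\ref{thm:hard}).

\section{Related work}
\label{sec:literature}

Theorem~\ref{thm:serrano} is a counterpart of McCormick's rule for convex
underestimators~\cite{McCormick} and extends work of Khamisov~\cite{Khamisov}.
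Gorokhovik~\cite{Gorokhovik} studies maximal concave minorants of general
functions, whose existence on a fixed domain follows from Zorn's lemma.
Proposition~\ref{prop:lift} below is only an explicit form of this fact. A
maximal convex set can also be extended along a well-ordered chain of domains,
see~\cite{Yoshinobu}. A continuum of domains is different:
Example~\ref{ex:nonsmooth} shows that Theorem~\ref{thm:main} fails for Lipschitz
functions.

Envelopes of tangent planes appear in Bayesian persuasion. Dworczak and
Kolotilin~\cite{DK} represent an optimal price function, which is a convex
majorant of least expectation, in this form. Malamud and Schrimpf~\cite{MalSch}
describe the corresponding contact sets through Bregman divergences.
Theorem~\ref{thm:tangent} is closely related, but it concerns every maximal
estimator and does not use duality.

Maximal $S$-free sets have been constructed for outer products~\cite{BCM},
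quadratic inequalities~\cite{MS} and signomial terms~\cite{Xu}, and have been
studied for decision-diagram relaxations~\cite{QD}. Mu\~noz, Paat and
Serrano~\cite{MPS1,MPS2} classify all maximal quadratic-free sets by
non-expansive functions. They also give a maximality criterion for arbitrary
closed $S$ in terms of exposing sequences~\cite{MPS1}. For regular constraints,
Theorem~\ref{thm:cone} replaces those sequences by a condition on gradients.

Convergence orders of relaxations, and the propagation of a Taylor polynomial
together with relaxations of its remainder, are studied in~\cite{BMC}.
Virgili-Llop and Romano~\cite{VR} build convex overestimators from the positive
part of the Hessian and convexified higher-order terms. Our composition rule
combines these ideas with Theorem~\ref{thm:serrano}. To our knowledge, its
distance to maximality and the matching lower bound are new.

\section{Maximal concave underestimators}
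\label{sec:under}

Norms and balls are Euclidean, and balls are closed. We write
$\ell_y(x)=f(y)+\nabla f(y)^\T(x-y)$ for the tangent plane of $f$ at $y$.

\begin{definition}
Let $X$ be convex. A \emph{concave underestimator of $f$ on $X$} is a concave
$h:X\to\RR$ with $h\le f$ on $X$. A point $y$ with $h(y)=f(y)$ is a
\emph{contact point} of $h$. We set
\[
 \gap(h,X)=\sup\{v(x)-h(x):\ x\in X,\ v\text{ concave on }X,\ h\le v\le f
 \text{ on }X\},
\]
and call $h$ \emph{maximal on $X$} if $\gap(h,X)=0$.
\end{definition}

An estimator can be raised at one point $x\in X$ at a time. Define
\begin{align}
 U_h(x)&=\inf_{y\in X,\ 0<t\le1}\frac{f(tx+(1-t)y)-(1-t)h(y)}{t},
 \label{eq:U}\\
 h^x(z)&=\sup\{tU_h(x)+(1-t)h(y):\ z=tx+(1-t)y,\ y\in X,\ t\in[0,1]\}.
 \notag
\end{align}
Concavity of $h$ and the choice $t=1$ give $h(x)\le U_h(x)\le f(x)$. The
function $h^x$ is the upper boundary of the convex hull of the point
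$(x,U_h(x))$ and the hypograph of $h$. Hence it is concave, and
$h\le h^x\le f$ by~\eqref{eq:U}. Every concave $v$ with $h\le v\le f$ satisfies
$v(x)\le U_h(x)\le h^x(x)$.

\begin{proposition}
\label{prop:lift}
Let $X=\RR^n$ and $f$ be arbitrary, or let $X$ be compact convex and $f$
continuous. Let $h_0$ be a concave underestimator of $f$ on $X$, let $(x_k)$ be
dense in $X$, and put $h_k=(h_{k-1})^{x_k}$. Then the upper semicontinuous hull
$h$ of $\lim_k h_k$ is maximal on $X$, and $h\ge h_0$.
\end{proposition}
\begin{proof}
The sequence increases, so $h$ is concave and $h_0\le h\le f$. Let $v$ be
concave with $h\le v\le f$. Then $v(x_k)\le U_{h_{k-1}}(x_k)\le h(x_k)$ for all
$k$, so $v=h$ on the relative interior of $X$ by continuity. If $b\in X$ and $c$
is in the relative interior, then
$v(b)\le\limsup_{s\downarrow0}v(b+s(c-b))\le h(b)$.
\end{proof}

In particular, the output of Theorem~\ref{thm:serrano} can always be raised to a
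maximal estimator. For smooth $f$ we can say what the result looks like. If $y$
is a contact point of a concave underestimator $v$ on $X$, then
$v(y)+t(v(x)-v(y))\le f(y+t(x-y))$ for $t\in[0,1]$. Letting $t\downarrow0$ gives
\begin{equation}
\label{eq:tangent}
    v\le\ell_y\quad\text{on }X.
\end{equation}

\begin{theorem}
\label{thm:tangent}
Let $f$ be $C^1$ on an open set containing the compact convex set $X$. A concave
underestimator $h$ is maximal on $X$ if and only if for every $x\in X$ there is
a contact point $y\in X$ with $h(x)=\ell_y(x)$. The condition is sufficient also
when $X$ is not compact.
\end{theorem}
\begin{proof}
Assume the condition and let $v$ be concave with $h\le v\le f$. Contact points
of $h$ are contact points of $v$, so $v(x)\le\ell_y(x)=h(x)$
by~\eqref{eq:tangent}.

Now let $h$ be maximal and fix $x$. Then $h$ is upper semicontinuous, since its
upper semicontinuous hull is also a concave underestimator. Moreover $h^x=h$, so
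$U_h(x)=h(x)$. Take a minimizing sequence $(y_k,t_k)\to(y,t)$
in~\eqref{eq:U}, and let $z_k=t_kx+(1-t_k)y_k\to z$.

Suppose $t>0$. Upper semicontinuity gives
\[
    f(z)\le th(x)+(1-t)h(y)\le h(z)\le f(z).
\]
Thus $z$ is a contact point and
$t\ell_z(x)+(1-t)\ell_z(y)=th(x)+(1-t)h(y)$. Since $\ell_z\ge h$ and $t>0$, we
get $\ell_z(x)=h(x)$.

Suppose $t=0$. The quotient in~\eqref{eq:U} equals
\[
 \Big[f(y_k)+\frac{f(z_k)-f(y_k)}{t_k}\Big]
 +\frac{1-t_k}{t_k}\big(f(y_k)-h(y_k)\big).
\]
The bracket tends to $\ell_y(x)$ because $f$ is $C^1$. The other term is
nonnegative and therefore tends to $h(x)-\ell_y(x)\ge0$. As $t_k\to0$, this
forces $f(y_k)-h(y_k)\to0$. By upper semicontinuity $y$ is a contact point,
and~\eqref{eq:tangent} gives $h(x)=\ell_y(x)$.
\end{proof}

Unlike the definition of maximality, this condition visibly survives limits.
This allows us to treat a continuum of domains at once.

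\begin{theorem}
\label{thm:main}
Let $f$ be $C^1$ on an open set containing the convex set $X$. Let
$\varphi:X\to[0,\infty)$ have compact convex sublevel sets
$X_r=\{x\in X:\varphi(x)\le r\}$. Let $\xlp\in X_0$, and let $h_0$ be a concave
underestimator of $f$ on $X_0$ at $\xlp$. Then there is a concave underestimator
$h$ of $f$ on $X$ at $\xlp$ such that
\begin{enumerate}
\item $h\ge h_0$ on $X_0$;
\item every $x\in X$ has a contact point $y$ with $\varphi(y)\le\varphi(x)$ and
      $h(x)=\ell_y(x)$;
\item $h$ is maximal on $X$ and on $X_r$ for every $r\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that if $Y\subseteq Z$ are compact convex subsets of $X$, then a
maximal $u$ on $Y$ extends to a maximal estimator on $Z$. Let
$L=\max_Z\|\nabla f\|$, and let $\tilde u$ be the infimum of $\ell_y$ over the
contact points of $u$. This function is concave and $L$-Lipschitz on $\RR^n$. It
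equals $u$ on $Y$ by~\eqref{eq:tangent} and Theorem~\ref{thm:tangent}. The
function $w=\tilde u-2L\dist(\cdot,Y)$ is concave. If $x\in Z$ and $p$ is its
nearest point in $Y$, then
\[
    w(x)\le u(p)-L\|x-p\|\le f(p)-L\|x-p\|\le f(x).
\]
Proposition~\ref{prop:lift} raises $w$ to a maximal estimator on $Z$. This
estimator agrees with $u$ on $Y$, because $u$ is maximal there.

Fix an integer $k\ge1$. Raise $h_0$ to a maximal estimator on $X_0$ and extend
it successively to $X_{1/k},X_{2/k},\dots$. We obtain a concave underestimator
$u_k$ on $X$ at $\xlp$ that is maximal on each $X_{j/k}$. By
Theorem~\ref{thm:tangent}, every $x$ has a point $y_k$ with
\begin{equation}
\label{eq:discrete}
 \varphi(y_k)\le\varphi(x)+1/k,\qquad u_k(y_k)=f(y_k),\qquad
 u_k(x)=\ell_{y_k}(x).
\end{equation}
For integer $r$, the restriction of $u_k$ to $X_r$ is a minimum of tangent
planes at points of $X_r$. Its Lipschitz constant is therefore at most
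$\max_{X_r}\|\nabla f\|$. Also $u_k(\xlp)=f(\xlp)$. By the Arzel\`a--Ascoli
theorem, a subsequence converges uniformly on every $X_r$. The limit $h$ is a
concave underestimator at $\xlp$ and satisfies~1.

For fixed $x$, a further subsequence of the points $y_k$ converges to some
$y\in\bigcap_kX_{\varphi(x)+1/k}=X_{\varphi(x)}$. Passing to the limit
in~\eqref{eq:discrete} gives~2. Statement~3 follows from~2 and
Theorem~\ref{thm:tangent}.
\end{proof}

The theorem applies to every factorable function over a library of $C^1$
functions. There are three natural choices of $\varphi$.
\begin{itemize}
\item With $\varphi(x)=\|x-\xlp\|$, the estimator is maximal on $\RR^n$ and on
      every $B_r$.
\item With $\varphi$ the distance to a box containing $\xlp$, and $h_0$ from
      Theorem~\ref{thm:serrano}, the estimator dominates $h_0$ on the box and is
      maximal both there and on $\RR^n$.
\item With the nested boxes of a branch-and-bound path as sublevel sets, a
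      single estimator is maximal at every node of the path.
\end{itemize}

\begin{example}
The function $e^{x-x^2}$ is concave on $I=[\frac{1-\sqrt2}{2},
\frac{1+\sqrt2}{2}]$ and convex on either side of $I$. Let $h$ agree with it on
$I$ and continue along the tangents at the endpoints. Then $h$ satisfies
Theorem~\ref{thm:main} with $\xlp=0$ and $\varphi(x)=|x|$.
\end{example}

The next two examples show the limits of Theorem~\ref{thm:main}.

\begin{example}
\label{ex:dominate}
Maximality on small balls cannot be combined with domination on all of $\RR^n$.
Let $\xlp=0$ and
\[
    f(x)=-x_2^2+\big((x_1-1)x_1\big)^2+2\big((x_1-1)x_2\big)^2.
\]
The procedure of~\cite{Serrano} underestimates the last two squares by $0$ and
returns $h_0=-x_2^2$. Since $h_0(x)=\ell_{(1,x_2)}(x)$ and $(1,x_2)$ is a
contact point, $h_0$ is maximal on $\RR^2$. But $f\ge0$ on $B_{1/4}$, so
$\gap(h_0,B_r)\ge r^2$ for $r\le1/4$. Hence no estimator that dominates $h_0$
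everywhere has gap $o(r^2)$.
\end{example}

\begin{example}
\label{ex:nonsmooth}
The $C^1$ hypothesis cannot be weakened to local Lipschitz continuity. Let
$f(x)=\dist(x,Z)-x^2$ with $Z=\{0\}\cup\{\pm2^{-k}:k\ge0\}$. Suppose that $h$ is
a concave underestimator at $0$ that is maximal on every $[-r,r]$. As
$h(2^{-k})<0$ for all $k$, we have $h'_+(0)\le0$.

Assume $h'_+(0)=0$. Then the slopes of $h$ lie in $(-\frac12,0]$ on some
$(0,\delta)$ with $\delta<\frac14$, while those of $f$ are $\pm1-2x$. At a
contact point $x\in(0,\delta)$ we must therefore have $f'_+(x)=1-2x>0$. So at
every $x\in(0,\delta)$, contact point or not, the left tangent of $h$ stays
below $f$ on some $[x,x+\sigma]$. By maximality on $[-x-\sigma,x+\sigma]$, $h$
equals this tangent there. The left-continuous function $h'_-$ is thus constant
on $(0,\delta)$, so $h=0$ there, contradicting $h(2^{-k})<0$.

Hence $h'_+(0)<0$, and likewise $h'_-(0)>0$. But then $-x^2$ improves $h$ on a
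small interval around $0$.
\end{example}

\begin{remark}
Maximal estimators can often be computed in a lower dimension. Let
$A:\RR^n\to\RR^k$ be linear and onto, and let $s\in\RR^n$. Suppose that
$\psi(z)=\inf\{f(x)-s^\T x:Ax=z\}$ is finite, and that the infimum for $z=A\xlp$
is attained at $\xlp$. If $\psi_{ave}$ is a maximal concave underestimator of
$\psi$ on $\RR^k$ at $A\xlp$, then $s^\T x+\psi_{ave}(Ax)$ is one of $f$ on
$\RR^n$ at $\xlp$. Indeed, if $v$ is a larger one, then $v-s^\T x$ is concave
and bounded below on each fibre of $A$, hence constant on it. So $v$ defines a
concave function between $\psi_{ave}$ and $\psi$.

For a nondecreasing function of a convex $g$ with $\nabla g(\xlp)\ne0$, the
choice $s=0$, $A=\nabla g(\xlp)^\T$ leaves a univariate problem. If
$f(x_1,x_2)$ is strongly convex in $x_1$ and concave in $x_2$, take $Ax=x_2$ and
$s=(\nabla_{x_1}f(\xlp),0)$. Then $\psi$ is already concave and is evaluated by
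convex minimization.
\end{remark}

\section{Maximal $S$-free sets and bound information}
\label{sec:free}

A maximal underestimator need not give a maximal $S$-free set, as the case of a
strictly convex $f$ shows (see~\cite{MS}). We therefore prove a version of
Theorem~\ref{thm:tangent} for sets. We state it for cones, so that contact at
infinity needs no separate treatment.

Let $K\subseteq\RR^d$ be a closed convex cone. Let $F$ be positively homogeneous
of some degree and $C^1$ on an open cone containing $K\setminus\{0\}$. Call $F$
\emph{regular} if $\nabla F(y)\neq0$ at every zero $y\in K\setminus\{0\}$ of
$F$. Call a full-dimensional closed convex cone $C\subseteq K$ \emph{free} if
$F>0$ on $\inte C\setminus\{0\}$. Put $T(C)=\{y\in C\setminus\{0\}:F(y)=0\}$.

\begin{theorem}
\label{thm:cone}
Let $F$ be regular, and let $C$ be a free cone that is not a halfspace. Then $C$
is maximal among the free cones in $K$ if and only if
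\begin{equation}
\label{eq:cone}
    C=\{x\in K:\ \nabla F(y)^\T x\ge0\ \text{ for all }y\in T(C)\}.
\end{equation}
\end{theorem}
\begin{proof}
Let $D$ be the right-hand side. By continuity $F\ge0$ on $C\setminus\{0\}$.
Differentiating $F(y+tx)$ at $t=0$, for $y\in T(C)$ and $x\in C$, gives
$C\subseteq D$. The same argument gives $C'\subseteq D$ for every free
$C'\supseteq C$, because $T(C')\supseteq T(C)$. So~\eqref{eq:cone} implies
maximality.

Suppose now that $C$ is maximal and $C\ne D$. Pick $p\in\inte D\setminus C$.
Every segment from a point of $\inte C$ to $p$ crosses the boundary of $C$ at a
point of $\inte D$. If all these crossing points lay in $\Lambda=C\cap(-C)$,
then $\inte C\subseteq\Lambda+\RR p$, and $C$ would be a halfspace. So there is
a boundary point $b$ of $C$ with $b\in\inte D$ and $-b\notin C$. By regularity,
\begin{equation}
\label{eq:strict}
    \nabla F(y)^\T b>0\quad\text{for all }y\in T(C).
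\end{equation}

Choose $p_k\in K\setminus C$ with $p_k\to b$. The closure of $C+\RR_+p_k$ is not
free, so its interior contains a nonzero point with $F\le0$. By regularity it
also contains a nonzero point $z_k$ with $F(z_k)<0$. Write $z_k=c_k+t_kp_k$ with
$c_k\in C$ and $t_k\ge0$, scaled so that $\|c_k\|+t_k=1$. Along a subsequence,
$c_k\to c$, $t_k\to t$ and $z_k\to z=c+tb\in C$.

We have $z\ne0$ because $-b\notin C$. Also $F(z)\le0$, so $z\in T(C)$. Since $F$
vanishes on the ray through $z$,
\[
    0=\nabla F(z)^\T z=\nabla F(z)^\T c+t\,\nabla F(z)^\T b .
\]
The first term on the right is nonnegative, so~\eqref{eq:strict} gives $t=0$.
Hence the segments $[c_k,z_k]$ shrink to $z$. By~\eqref{eq:strict} again, for
large $k$ the derivative of $F$ in direction $p_k$ is positive along
$[c_k,z_k]$. Thus $F(z_k)\ge F(c_k)\ge0$, a contradiction.
\end{proof}

For a closed convex set $C\subseteq\RR^n$, let $\hat C$ be the closed cone
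generated by $C\times\{1\}$.

\begin{corollary}
\label{cor:poly}
Let $S=\{x\in\RR^n:p(x)\le0\}$, where $p$ is a polynomial of degree $k$ whose
homogenization $P(x,t)=t^kp(x/t)$ has no real singular zero other than the
origin. A full-dimensional $S$-free set $C$ is maximal if and only if
\[
 C=\{x:\ \nabla P(y)^\T(x,1)\ge0\ \text{ for all }y\in\hat C\setminus\{0\}
 \text{ with }P(y)=0\}.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:cone} with $K=\RR^n\times\RR_+$ and $F=P$. The map
$C\mapsto\hat C$ is an inclusion-preserving bijection from full-dimensional
$S$-free sets to free cones. If $\hat C$ is a halfspace, then $C=\RR^n$ and both
statements hold.
\end{proof}

The hypothesis holds for a generic polynomial of each degree. For
$F(x,y)=\|x\|^2-\|y\|^2$, two contact points must satisfy
$x^\T x'\ge y^\T y'$ by~\eqref{eq:cone}. This is the non-expansiveness on which
the explicit parametrization of~\cite{MPS1,MPS2} is built.

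We turn to bounds. The enlargement in~\cite{Serrano} uses tangent planes of the
underestimator and leaves the $S$-free set unchanged inside the box. To be
maximal inside the box, one has to use tangent planes of $f$ itself.

\begin{corollary}
\label{cor:box}
Let $X$ be a full-dimensional compact convex set, let $f$ be $C^1$ near $X$, and
let $S=\{x\in X:f(x)\le0\}$. Assume that every zero $y\in X$ of $f$ has some
$x\in X$ with $\ell_y(x)<0$. For a full-dimensional $S$-free set $C\subseteq X$,
put
\[
    C^+=\{x\in\RR^n:\ \ell_y(x)\ge0\ \text{ for all }y\in C\cap S\}.
\]
Then $C$ is maximal among the $S$-free subsets of $X$ if and only if
$C=X\cap C^+$. In that case $C^+$ is $S$-free. If moreover $C$ contains a
neighborhood of $\xlp$ relative to $X$, then $\xlp\in\inte C^+$.
\end{corollary}
\begin{proof}
Note that $f=0$ on $C\cap S$, and that the assumption implies
$\nabla f(y)\neq0$ at the zeros of $f$ in $X$. The first claim is
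Theorem~\ref{thm:cone} with $K=\hat X$ and $F(x,t)=f(x/t)$.

A point $y\in S\cap C^+$ lies in $C\cap S$. So it lies on the boundary of the
halfspace $\ell_y\ge0$, and is not interior to $C^+$.

Finally, let $y\in C\cap S$. If $\ell_y(\xlp)=0$, then $\ell_y\ge0$ near $\xlp$
in $X$ would give $\ell_y\ge0$ on all of $X$, which is excluded. So
$\ell_y(\xlp)>0$, uniformly on the compact set $C\cap S$.
\end{proof}

For a box and a smooth $f$, the assumption holds for $f-c$ for almost every
constant $c$, by Sard's theorem on each face. Any full-dimensional $S$-free
$C_0\subseteq X$, such as the one obtained from Theorem~\ref{thm:serrano}, lies
in a maximal $C$. To find one, run through a dense sequence in $X$, add each
point whose convex hull with the current set is still $S$-free, and take the
closure of the union. We claim no maximality of $C^+$ outside $X$.

\section{A composition rule of optimal order}
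\label{sec:order}

Each step~\eqref{eq:U} is a global minimization. We now ask how small the gap
can be made efficiently. The rule of Theorem~\ref{thm:serrano} discards convex
curvature at every node of the expression, although that curvature might cancel
concave curvature elsewhere. We avoid this by carrying the quadratic part along
exactly.

\begin{definition}
An \emph{enclosure} of $g:\RR^n\to\RR$ at $\xlp$ is a triple $(q,g_-,g_+)$ with
$g_-\le g-q\le g_+$ on $\RR^n$. Here $q$ is a polynomial of degree at most two,
$g_-$ is concave, $g_+$ is convex, and $g_\pm(x)=O(\|x-\xlp\|^3)$ as $x\to\xlp$.

Write $q=a+q_+-q_-$, where $a$ is affine and $q_\pm$ are the positive
semidefinite forms in $x-\xlp$ obtained by splitting the Hessian of $q$
according to the signs of its eigenvalues. The \emph{estimators of the
enclosure} are
\[
    g_{ave}=a-q_-+g_-,\qquad g^{vex}=a+q_++g_+ .
\]
\end{definition}

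These are a concave underestimator and a convex overestimator of $g$ at $\xlp$.
Since $g_\pm$ vanish at $\xlp$ together with their gradients, we have
$g_-\le0\le g_+$, and so $g_{ave}\le a\le g^{vex}$.

\begin{theorem}
\label{thm:composition}
Let $(q,g_-,g_+)$ be an enclosure of $g:\RR^n\to\RR$ at $\xlp$.
\begin{enumerate}
\item If $|g_\pm|\le Mr^3$ on $B_r$, then $\gap(g_{ave},B_r)\le4Mr^3$.
\item Let $(p,f_-,f_+)$ be an enclosure of $f:\RR\to\RR$ at $\bar z=g(\xlp)$,
where $p(z)=p_0+p_1(z-\bar z)+p_2(z-\bar z)^2$. Define
\begin{align*}
 w&=\max\{g^{vex}-a,\ a-g_{ave}\},\qquad
 m=\max\{g^{vex}-\bar z,\ \bar z-g_{ave}\},\\
 E&=\tfrac23|p_2|\,(2w^{3/2}+m^3),\\
 Q&=p_0+p_1(q-\bar z)+p_2(a-\bar z)^2,\\
 F_-&=\min\{f_-\circ g_{ave},\,f_-\circ g^{vex}\}+\min\{p_1g_-,\,p_1g_+\}-E,\\
 F_+&=\max\{f_+\circ g_{ave},\,f_+\circ g^{vex}\}+\max\{p_1g_-,\,p_1g_+\}+E.
\end{align*}
Then $(Q,F_-,F_+)$ is an enclosure of $f\circ g$ at $\xlp$. If $g$ is affine,
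$E$ may be replaced by $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $v$ be concave with $g_{ave}\le v\le g$ on $B_r$, and let $x\in B_r$.
Obtain $x'$ by reversing the components of $x-\xlp$ along the eigenvectors with
positive eigenvalue, and put $y=(x+x')/2$. Then $x',y\in B_r$, $q_+(y)=0$ and
$q_-(x)=q_-(x')=q_-(y)$. Hence
\begin{align*}
 v(x)&\le2v(y)-v(x')\le2g(y)-g_{ave}(x')\\
     &\le a(x)-q_-(x)+2g_+(y)-g_-(x')\le g_{ave}(x)+4Mr^3 .
\end{align*}

2. We have
\[
 f\circ g-Q=(f-p)\circ g+p_1(g-q)+p_2(g-a)(g+a-2\bar z).
\]
Theorem~\ref{thm:serrano}, applied to the outer functions $f-p$ and $p-f$, shows
that the first terms of $F_-$ and $F_+$ are a concave lower bound and a convex
upper bound for $(f-p)\circ g$. The second terms are $p_1g_-$ and $p_1g_+$ in
the order given by the sign of $p_1$. They are concave and convex, respectively,
and they bound $p_1(g-q)$.

The functions $w$ and $m$ are convex and nonnegative, so $E$ is convex. Since
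$g$ and $a$ both lie between $g_{ave}$ and $g^{vex}$, we have $|g-a|\le w$ and
$|g+a-2\bar z|\le2m$. By Young's inequality, the last summand has absolute value
at most $2|p_2|wm\le E$. It vanishes if $g$ is affine, as then $g=a$.

Finally, $m=O(\|x-\xlp\|)$ and $w=O(\|x-\xlp\|^2)$, so every term of $F_\pm$ is
$O(\|x-\xlp\|^3)$.
\end{proof}

\begin{corollary}
\label{cor:order3}
Suppose that every function in $\mathcal{L}$ is defined on $\RR$ and has a
locally Lipschitz second derivative. Then every factorable function has, at
every $\xlp$, a concave underestimator $h$ on $\RR^n$ with
$\gap(h,B_r)=O(r^3)$ as $r\to0$. Given enclosures for $\mathcal{L}$,
constructing and evaluating $h$ takes, per node of the expression, a constant
number of symmetric eigendecompositions and univariate evaluations, and $O(n^3)$
arithmetic operations.
\end{corollary}
\begin{proof}
For $f\in\mathcal{L}$, let $p$ be the quadratic Taylor polynomial at $\bar z$
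and let
\[
    f_+(z)=\int_{\bar z}^z(z-s)\max\{f''(s)-f''(\bar z),0\}\,ds .
\]
Define $f_-$ in the same way with $\min$ in place of $\max$. This gives an
enclosure. Affine functions have the enclosure $(g,0,0)$, and enclosures can be
added and scaled, with $g_\pm$ swapped for negative scalars. Products reduce to
squares by $4g_1g_2=(g_1+g_2)^2-(g_1-g_2)^2$, as in~\cite{Serrano}. Now apply
Theorem~\ref{thm:composition} recursively.
\end{proof}

No integration is needed for the usual functions. For $\cos$ one can take
$f_\pm=\pm|z-\bar z|^3/6$, and for $\exp$ one can take $f_-=\min\{f-p,0\}$ and
$f_+=\max\{f-p,0\}$. For $e^{x-x^2}$ at $0$, the new rule returns
$1+x-x^2/2+O(|x|^3)$.

By Theorem~\ref{thm:main}, gap zero is always possible. Nevertheless, the
exponent $3$ is the limit for efficient rules. Let $\langle\cdot\rangle$ denote
encoding length, and take $\xlp=0$.

\begin{theorem}
\label{thm:hard}
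Let $\beta>0$ and let $\pi$ be a polynomial. Suppose that each rational cubic
form $f$ can be assigned a concave underestimator $h_f$ at $0$ such that
\[
    \gap(h_f,B_r)\le2^{\pi(\langle f\rangle)}\,r^{3+\beta}
    \quad\text{for all }r\in(0,1],
\]
and such that $h_f(z)$ can be computed to within $2^{-b}$ in time polynomial in
$\langle f\rangle$, $\langle z\rangle$ and $b$. Then $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

The idea is to perturb $-\sum_ix_i^3$. A small gap on all balls forces the
contact points to fill the nonnegative orthant approximately. A single value of
the estimator then reveals whether a quadratic form is nonnegative on that
orthant.

\begin{proof}
\emph{The instance.} Let $G$ be a graph on $n$ vertices with adjacency matrix
$A_G$ and stability number $\alpha$, and let $2\le k\le n$. Deciding whether
$\alpha\ge k$ is NP-hard. By the Motzkin--Straus theorem~\cite{MotStr}, the
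minimum of $x^\T(I+A_G)x$ over the standard simplex is $1/\alpha$. With $J$ the
all-ones matrix, put
\[
    A=n^{-2}\big((k-\tfrac12)(I+A_G)-J\big),\qquad\gamma=\frac1{2n^3}.
\]
Then $\|A\|\le1$. If $\alpha<k$, then $x^\T Ax\ge\gamma\|x\|^2$ for all $x\ge0$.
If $\alpha\ge k$, there is a unit vector $w\ge0$ with $w^\T Aw\le-\gamma$. Set
\[
 \theta=\gamma/16,\quad m=21n\theta^{-3},\quad\varepsilon=m^{-2},\quad
 \rho=\varepsilon\theta,\quad\eta=\rho^3/20 .
\]
Here $m$ is an integer and $\eta\le\varepsilon$. For
$z=(t,x)\in\RR\times\RR^n$, let
\[
 f(z)=f^0(z)+\varepsilon f^1(z),\qquad f^0(z)=-\sum_ix_i^3,\qquad
 f^1(z)=t^3/3+t\,x^\T Ax .
\]
Let $h(z)=\lambda^{-3}h_f(\lambda z)$, where $\lambda\le1$ is a power of two of
polynomial length with $2^{\pi(\langle f\rangle)}\lambda^\beta\le\eta$. By
homogeneity, $h$ is a concave underestimator of $f$ at $0$ and
\begin{equation}
\label{eq:smallgap}
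    \gap(h,B_r)\le\eta r^3\quad\text{for all }r\in(0,1].
\end{equation}
Let $e=(1,0)$. We show that $h(e)\ge-\rho^3/20$ if $\alpha<k$, and that
$h(e)\le-2\rho^3$ if $\alpha\ge k$. This proves the theorem.

\emph{Preliminaries.} Raise $h$ to a maximal estimator on $B_r$ by
Proposition~\ref{prop:lift} and apply Theorem~\ref{thm:tangent}.
By~\eqref{eq:smallgap}, for each $r\le1$ and $z\in B_r$ there is $y\in B_r$ with
\begin{equation}
\label{eq:witness}
 \ell_y\ge h\text{ on }B_r,\qquad\ell_y(z)\le h(z)+\eta r^3,\qquad
 f(y)\le h(y)+\eta r^3 .
\end{equation}
For a cubic form, $\ell_y(z)=\nabla f(y)^\T z-2f(y)$. Let $\ell^0_y$ be the
tangent plane of $f^0$ at $y$. Since $|f^1(y)|\le\|y\|^3$ and
$\|\nabla f^1(y)\|\le2\|y\|^2$,
\begin{equation}
\label{eq:perturb}
    |\ell_y(z)-\ell^0_y(z)|\le4\varepsilon r^3\quad\text{for }y,z\in B_r .
\end{equation}
For $y=(\tau,\xi)$, let $y^*=(\tau,|\xi|)$ and $\xi_-=\max\{-\xi,0\}$, both taken
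componentwise. The function $u(z)=-\sum_i\max\{x_i,0\}^3$ is concave. Its
tangent plane at $y^*$ is
\[
    a_y=\ell^0_y+c(y),\qquad\text{where }c(y)=4\sum_i(\xi_-)_i^3 .
\]
For $z=(t,x)$ with $x\ge0$,
\begin{equation}
\label{eq:bregman}
    a_y(z)-u(z)=\sum_i(x_i-|\xi_i|)^2(x_i+2|\xi_i|).
\end{equation}

\emph{Step 1: $h$ is almost above $u$.} Let $\delta_j$ be the supremum of $u-h$
on $B_{j/m}$, so $\delta_0=0$. Let $j<m$ and $z\in B_{(j+1)/m}$, and take $y$
from~\eqref{eq:witness} with $r=(j+1)/m$. By~\eqref{eq:perturb},
\[
    u(z)-h(z)\le a_y(z)-\ell_y(z)+\eta\le c(y)+5\varepsilon .
\]
The point $z'=\frac{j}{j+1}y^*$ lies in $B_{j/m}$, within distance $1/m$ of
$y^*$. So~\eqref{eq:bregman} gives $a_y(z')\le u(z')+3\varepsilon$. As
$\ell_y(z')\ge h(z')$, we obtain
\[
    c(y)=a_y(z')-\ell^0_y(z')\le u(z')-h(z')+7\varepsilon
    \le\delta_j+7\varepsilon .
\]
Thus $\delta_{j+1}\le\delta_j+12\varepsilon$, and $\delta_m\le12/m$. The
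functions $r^{-3}h(r\,\cdot)$ with $r\le1$ also satisfy~\eqref{eq:smallgap}.
Therefore $u(z)-h(z)\le12\|z\|^3/m$ on $B_1$.

\emph{Step 2: the points $y$ are almost in the orthant.} Let $y$
satisfy~\eqref{eq:witness} for some $r\le1$. Since $\|y^*\|=\|y\|$, Step~1
and~\eqref{eq:perturb} give
\begin{equation}
\label{eq:c}
 c(y)=u(y^*)-\ell^0_y(y^*)\le u(y^*)-h(y^*)+4\varepsilon\|y\|^3
 \le16\|y\|^3/m .
\end{equation}
Every $v\in\RR^n$ satisfies $\|v\|^3\le n\sum_i|v_i|^3$. Hence
$\|\xi_-\|\le\theta\|y\|$, that is, $\|y-y^*\|\le2\theta\|y\|$.

Let $R(y)=\tau^2+\xi^\T A\xi$. This quadratic form has norm at most $1$, and
\[
    \ell_y(e)=\varepsilon R(y)-2f(y).
\]

\emph{Step 3: the case $\alpha<k$.} Take $y$ from~\eqref{eq:witness} with $r=1$
and $z=e$. By Step~2,
\[
    R(y)\ge R(y^*)-4\theta\|y\|^2\ge(\gamma-4\theta)\|y\|^2\ge0 .
\]
Also $-2f(y)=\ell_y(0)\ge h(0)=0$. So $h(e)\ge\ell_y(e)-\eta\ge-\rho^3/20$.

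\emph{Step 4: the case $\alpha\ge k$.} Take $y$ from~\eqref{eq:witness} with
$r=\rho$ and $z=(0,\rho w)$. Since $h(z)\le f(z)=u(z)$, we have
$\ell^0_y(z)\le u(z)+5\varepsilon\rho^3$. By~\eqref{eq:bregman}
and~\eqref{eq:c},
\[
 \sum_i\big|\rho w_i-|\xi_i|\big|^3\le a_y(z)-u(z)
 \le c(y)+5\varepsilon\rho^3\le21\rho^3/m .
\]
Thus $\big\|\rho w-|\xi|\big\|\le\theta\rho$. It follows that
$\|\xi\|\ge(1-\theta)\rho$, and so $\tau^2\le2\theta\rho^2$. With Step~2 it also
follows that $\|\xi-\rho w\|\le3\theta\rho$, and so
$\xi^\T A\xi\le(6\theta-\gamma)\rho^2$. Therefore $R(y)\le-8\theta\rho^2$. As
$|f(y)|\le2\rho^3$, we get
\[
    \ell_y(e)\le-8\rho^3+4\rho^3=-4\rho^3 .
\]

The point $e$ lies outside $B_\rho$, so we transfer this bound to $h(e)$ by
concavity. The Hessian of $f$ has norm at most $10$ on $B_1$, and
$\|e-y\|\le2$. Hence
\[
 (1-\eta)h(y)+\eta h(e)\le f(y+\eta(e-y))
 \le(1-\eta)f(y)+\eta\ell_y(e)+20\eta^2 .
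\]
With $f(y)-h(y)\le\eta\rho^3$, this gives
$h(e)\le\ell_y(e)+\rho^3+20\eta\le-2\rho^3$.
\end{proof}

\begin{remark}
\label{rmk:quartic}
Asking for maximality on $\RR^n$ alone is NP-hard from degree four on. With $A$
as above, use the substitution of Murty and Kabadi~\cite{MK} and put
$f(x)=\sum_{i,j}A_{ij}x_i^2x_j^2$. If $\alpha<k$, then $f\ge0$, and
by~\eqref{eq:tangent} the only maximal concave underestimator at $0$ is $h=0$.
If $\alpha\ge k$, then $f\le-\gamma/n^4$ at the point $x_i=\sqrt{w_i}/n$, which
lies in the convex hull of the vectors $\pm e_i$. Every concave underestimator
is then at most $-\gamma/n^4$ at one of these vectors.

Likewise, let $S=\{x:f(x)+\gamma/n^4\le0\}$. A maximal $S$-free set contains all
the points $\pm2e_i$ if and only if $\alpha<k$. So it is also NP-hard to compute
step lengths for maximal quartic-free sets.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

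We have shown that concave underestimators of smooth factorable functions can be
made maximal at all scales simultaneously, and we have described maximal
estimators and maximal $S$-free sets by tangent planes at contact points. For
polynomial-time rules, the best order of the gap is exactly three, unless
$\mathrm{P}=\mathrm{NP}$.

Some questions remain open. Maximality on $\RR^n$ alone is tractable for
quadratics and NP-hard for quartics, and we have not settled it for cubics: the
proof of Theorem~\ref{thm:hard} uses all balls around $\xlp$. Our description of
maximal $S$-free sets does not cover singular constraints. Finally, we have not
tested the new rule computationally. By Example~\ref{ex:dominate}, no rule of
order three can dominate Serrano's everywhere, so an implementation may want to
generate cuts from both.

\end{document}
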